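\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{{\cal F}}
\newcommand{\N}{{\cal N}}
\newcommand{\Y}{{\cal Y}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\hA}{\hat A}
\newcommand{\hB}{\hat B}
\newcommand{\cA}{\check A}
\newcommand{\cB}{\check B}
\newcommand{\swap}{(1\leftrightarrow2)}

\begin{document}

\begin{center}
{\Large\bf Three-Body Brane Actions from Matrix Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\small\bf Abstract:}\end{center}
\noindent{\small
We compute the leading parity-even term of the two loop effective action of Matrix Theory for any background with constant, commuting field strengths. Such a background describes separated flat branes with arbitrary velocities, orientations and worldvolume fluxes. We obtain the term in closed form and show that it equals the three-body interaction of the same branes in type IIA supergravity, extending the agreement known for gravitons. The result settles, at two loops, the trace ambiguity in the Born-Infeld ansatz of Keski-Vakkuri and Kraus: three field strengths belong in each source trace. There is also a term missing from the ansatz, which vanishes when the constituents of the source are parallel and exert no force on each other. As examples we find the two loop actions of a D0-brane and of a rotated D4-brane near a D4-brane source.}

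\section{Introduction}

In Matrix Theory \cite{BFSS} the forces between distant objects appear when the strings joining them are integrated out. At one loop this is understood in general, and the outcome is linearized supergravity for any pair of objects \cite{KT}. The nonlinear terms of supergravity first enter at two loops, where much less has been established. The $v^6/r^{14}$ force between two D0-branes was found in \cite{BB,BBPT}, and Okawa and Yoneya \cite{OY} reproduced the full interaction of three D0-branes. The planar $F^6$ term for a single abelian field strength in four dimensions was computed in \cite{BPT}. A direct calculation with a D6-brane source ran into divergences \cite{Dhar}, and the general three-body problem is among the open questions of the review \cite{Taylor}.

For extended branes, Keski-Vakkuri and Kraus \cite{KK} proposed an ansatz for the action of a probe in the field of a source. In Euclidean signature it reads
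\begin{equation}
\Gamma=T_0\,\Tr^{\rm probe}\,\widehat{\Tr}{}^{\rm source}\int\! d\tau\; h^{-1}\Big\{\sqrt{\det(1+h^{1/2}\F)}-1\Big\}.
\label{ansatz}
\end{equation}
An $l$ loop term contains $l$ traces over the source, and (\ref{ansatz}) does not say how the field strengths are shared among them. Beyond one loop it could therefore be tested only for D0-brane sources. Chepelev and Tseytlin \cite{CT} made a related proposal, and chose a colour structure for its $F^6$ term by matching to supergravity. In this work we evaluate the two loop diagrams themselves.

Our backgrounds are the ``abelian'' ones of \cite{KK}, with any number of blocks. Block $a$ has coordinates $X_a$ and a constant field strength $\F_a$, and we put $\F_{ab}=\F_a-\F_b$. No relation among the $\F_a$ is assumed, and they need not commute as Lorentz matrices. To state the result we need some definitions. For antisymmetric $10\times10$ matrices $A,B$ let
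\begin{equation}
w_A=A^3-\tfrac14A\,\tr A^2,\qquad W_A=\tr Aw_A,\qquad
\sqrt{\det(1-\lambda AB)}=\sum_n\sigma_n\lambda^n ,
\end{equation}
and
\begin{equation}
C(A,B)=-\tfrac18\tr w_Aw_B-\tfrac14\sigma_3 .
\label{C}
\end{equation}
For vectors $P,Q$ obeying $AP=-BQ\equiv u$, let
\begin{align}
J(P,Q;A,B)={}&64P[w_A,w_B]Q-8W_B|AQ|^2-8W_A|BP|^2\nonumber\\
&+32\,QA\big(2[A,w_B]+\tr Aw_B\big)u-32\,PB\big(2[B,w_A]+\tr Bw_A\big)u\nonumber\\
&+\big(4\,\tr A^2\,\tr B^2-32\,\tr A^2B^2\big)u^2+32(\tr AB)\,uABu-64\,uABABu\nonumber\\
&+64\,Q\big[(AB)^3+\sigma_1(AB)^2+\sigma_2AB\big]P .
\label{J}
\end{align}
Finally, let $h(x)=Q_0/|x|^7$, $h_{ab}=h(X_a-X_b)$, and
\begin{equation}
\Y_{abc}=\frac{T_0}{16\pi^4}\int\! d^9y\;h(y-X_a)h(y-X_b)h(y-X_c),\qquad -\nabla_c^2\Y_{abc}=h_{ac}h_{bc}.
\end{equation}
We will show that all terms below sixth order in $\F$ cancel at two loops, and that the sixth order term is
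\begin{equation}
\boxed{\;\Gamma_2=T_0\sum_{a,b,c}\Tr_a\Tr_b\Tr_c\int\! d\tau\Big[h_{ac}h_{bc}\,C(\F_{ac},\F_{bc})
+\frac1{384}J(\nabla_a,\nabla_b;\F_{ac},\F_{bc})\,\Y_{abc}\Big]\;}
\label{main}
\end{equation}
We will then show that (\ref{main}) is also the three-body interaction of the corresponding branes in supergravity, at the same order in $\F$.

Three restrictions apply. First, blocks with different field strengths must be separated by distances $r^2\gg|\F|$, and we keep the leading term in $\F/r^2$. Second, in both theories we omit terms containing the ten dimensional $\epsilon$ tensor, which are also absent from (\ref{ansatz}). Third, as in \cite{OY}, we keep only one particle irreducible diagrams, and correspondingly neglect the recoil of the branes in supergravity. Matrix Theory is taken in the background Feynman gauge and supergravity in the harmonic gauge.

Section 2 fixes our conventions. In section 3 we derive (\ref{main}) from Matrix Theory, and in section 4 from supergravity. In section 5 we specialize to D0-brane sources and recover the earlier calculations. In section 6 we treat D4-brane sources, for which the trace ambiguity matters, and section 7 contains our conclusions. The algebra of the two loop numerator is given in an Appendix.

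\section{Conventions}

We work in Euclidean time and set $2\pi\alpha'=1$. With $X_0=iD_\tau$, the action is
\begin{equation}
S=-\frac{T_0}{4}\int\! d\tau\;\Tr\,[X_M,X_N]^2+\hbox{fermions},\qquad M,N=0,\dots,9 .
\end{equation}
The D0-brane mass $T_0$ is related to the gravitational coupling and to the charge $Q_0$ by
\begin{equation}
2\kappa^2T_0^2=(2\pi)^4,\qquad -\nabla^2h=2\kappa^2T_0\,\delta^9,\qquad Q_0=\frac{15}{2T_0}.
\end{equation}

On block $a$ the background obeys $[X_M,X_N]=i\F_{a\,MN}$, with $\F_a$ a matrix of numbers. Then $\F_{0i}=v_i$ is a velocity. If $\F_{ij}$ has rank $p$, the block is a flat D$p$-brane extended along the image of $\F_{ij}$, with worldvolume flux $F=-(\F_{ij})^{-1}$. At leading order the $X_a$ are commuting coordinates on this brane, and \cite{KK}
\begin{equation}
T_0\,\Tr_a\;\to\;N_aT_p\,|{\rm Pf}\,F|\int\! d^p\xi ,
\label{trace}
\end{equation}
where $N_a$ is the number of branes in the block. The three traces in (\ref{main}) are independent even when two labels coincide. The symbol $\tr$ refers to Lorentz indices, and $\nabla$ has no time component.

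In Fourier space, $\nabla_a\to ik_a$ with $k_a+k_b+k_c=0$. The trace over block $a$ sets $\F_{a\,ij}k_a^j=0$, and the time integral sets $\sum v_a\cdot k_a=0$. Hence
\begin{equation}
\F_{ac}k_a+\F_{bc}k_b=0 ,
\label{constraint}
\end{equation}
which is the condition under which $J$ was defined.

Separate diagrams may diverge when integrated over an infinite worldvolume. We add the diagrams first and discard total derivatives along the branes, as in regularization by dimensional reduction. We assume that the integrals remaining in (\ref{main}) converge, per unit volume of any directions common to the three branes.

\section{The general action for three-body interactions}

\subsection{The diagrams}

A nonplanar two loop diagram has a single index loop and gives no interaction between blocks. A planar diagram has three index loops $a,b,c$ and three lines $1=(bc)$, $2=(ca)$, $3=(ab)$. On each line the background acts through $p^M=[X^M,\,\cdot\,]$. Operators on different lines commute, and
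\begin{equation}
[p_i^M,p_i^N]=-f_i^{MN},\qquad (f_1,f_2,f_3)=-i(\F_{bc},\F_{ca},\F_{ab}).
\end{equation}
The kinetic operators of the ghosts, bosons and fermions are $p^2$, $p^2-2f$ and $\Gamma\cdot p$. Their inverses are $\int_0^\infty ds\,e^{-sp^2}$ multiplied respectively by
\begin{equation}
1,\qquad R=e^{2sf},\qquad K=S\,\Gamma\cdot p ,
\end{equation}
where $S=\exp(\frac12sf_{MN}\Gamma^{MN})$ represents $R$ on spinors. The momentum is rotated by the same matrix:
\begin{equation}
p\,e^{-sp^2}=e^{-sp^2}p',\qquad p'=Rp .
\end{equation}

Let $\langle{\cal O}\rangle$ be the scalar vacuum diagram with three propagators $e^{-s_ip_i^2}$ and ${\cal O}$ inserted at the right vertex. Momenta at the left vertex then appear as $p'_i$, standing to the left. Momentum conservation says that $\sum p_i$ vanishes on the right and $\sum p_i'$ on the left. The vertices have their flat space form, and
\begin{equation}
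\Gamma_2=-\frac1{6T_0}\sum_{a,b,c}\Big\{\int\! d^3s\,\langle\N\rangle-\sum_{k=1}^3\int\! d^2s\,E_k\langle1\rangle\big|_{s_k=0}\Big\},
\label{feyn}
\end{equation}
with $\N=G+H+Z_1+Z_2+Z_3$. The bosons, ghosts and fermions contribute
\begin{align}
G&=\Lambda(p')\cdot(R_1\otimes R_2\otimes R_3)\,\Lambda(p),\qquad
\Lambda_{LMN}=\delta_{LM}(p_1-p_2)_N+\hbox{cyclic},\nonumber\\
H&=\sum_{i,j,k\ {\rm distinct}}p_i'\cdot R_kp_j,\qquad
Z_3=\tfrac12R_3^{MN}\,{\rm Sp}\big(\Gamma_MK_1\Gamma_NK_2^T\big).
\label{numer}
\end{align}
Here Sp is the 32 dimensional spinor trace, and $T$ reverses the order of the gamma matrices. Replacing the chiral trace by $\frac12{\rm Sp}$ is what removes the $\epsilon$ terms. The quartic vertex gives
\begin{equation}
E_3=\tr U\,\tr V+\tr U^TV-2\,\tr UV,\qquad U=R_3^TR_1,\quad V=R_3^TR_2 .
\end{equation}
The other $Z_k$ and $E_k$ follow by permutation. When $f_i=0$ we have $\N=90\sum p_i^2$ and $E_k=90$, so the vacuum energy vanishes.

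A line with $f_i=0$ may be massless. In that case we cut off its proper time. The cutoff can be removed at sixth order, since $J$ then vanishes (section 5.1) and $\langle1\rangle$ falls as $s_i^{-1/2}$. We make no claim about higher orders in this case.

\subsection{The sixth order term}

The numerator depends on the rotations only through $U$ and $V$. We parametrize them, and the momenta, by
\begin{equation}
U=\frac{1+A}{1-A},\qquad V=\frac{1+B}{1-B},\qquad p_1=(1-A)P,\qquad p_2=(1-B)Q .
\end{equation}
At leading order $A=s_1f_1-s_3f_3$ and $B=s_2f_2-s_3f_3$. Since $\langle p_i^2\rangle=-\partial_i\langle1\rangle$, where $\partial_i=\partial/\partial s_i$, terms containing $p_i^2$ can be integrated by parts and combined with the quartic vertex. We do this in the Appendix. The braces in (\ref{feyn}) become
\begin{equation}
\int\! d^3s\,\big\langle J'+16p_3^2\,\tr w_Aw_B+64\sigma_3P\cdot Q+\tr f_1\gamma+\tr f_2\tilde\gamma\big\rangle
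+\sum_{i=1,2}\int\! d^2s\,\epsilon_i\langle1\rangle\big|_{s_i=0},
\label{reduced}
\end{equation}
up to terms of higher order. The quadratic form $J'$ is given in (\ref{Jprime}), and equals $J$ when $AP+BQ=0$. The quintic matrix $\gamma$ is given in (\ref{gamma}), and a tilde exchanges $A$ and $B$. The $\epsilon_i$ are scalar functions of $A,B$, which we now determine by symmetry.

For this purpose treat the momenta as commuting vectors with $\sum p_i=\sum p_i'=0$. The same algebra, with commutators dropped, gives
\begin{equation}
\hat\N\equiv\N-\sum_kp_k^2E_k=J+p_3^2\varphi+p_1^2(\epsilon_1-32\sigma_3)+p_2^2(\epsilon_2-32\sigma_3)+\dots ,
\label{Nhat}
\end{equation}
where
\begin{equation}
\varphi=16\,\tr w_Aw_B+32\sigma_3=-128\,C(A,B).
\end{equation}
By its definition, $\hat\N$ is symmetric in the three lines. Let $A,B$ act on eight directions and let the momenta lie in the other two. Then $J=0$ and the three $p_i^2$ are independent, so their coefficients must be permuted into one another. An $O(10)$ invariant of degree at most six in $A,B$ is determined by its values in eight dimensions. It follows that the $\epsilon_i$ begin at sixth order, and that
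\begin{equation}
\hat\N=J+\sum_kp_k^2\varphi_k+\hbox{higher orders},
\label{N6}
\end{equation}
where $\varphi_3=\varphi$ and $\varphi_i=\epsilon_i-32\sigma_3$ are its permutations. In particular $J$ is itself symmetric in the three lines.

In fact $J$ has a larger symmetry. Regard $x=(P,Q)$ and ${\bf A}=(A,B)$ as doublets, subject to $AP+BQ=0$. We claim that
\begin{equation}
J\big((g^T)^{-1}x;\,g{\bf A}\big)=(\det g)^2J(x;{\bf A}),\qquad g\in GL(2).
\label{cov}
\end{equation}
For diagonal $g$ this holds term by term in (\ref{J}). It also holds for the six matrices that permute the lines. The matrices obeying (\ref{cov}) form a closed group, whose Lie algebra thus contains the diagonal matrices and their conjugates by permutations. These span $gl(2)$, which proves the claim.

\subsection{The proper time integrals}

Every term in (\ref{reduced}) is now of sixth order, so we need the brackets only at leading order. The spatial components of $P$ and $Q$ become $X_b-X_c$ and $X_c-X_a$, their time components become loop frequencies, and
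\begin{equation}
\langle{\cal O}\rangle=\Tr_a\Tr_b\Tr_c\int\! d\tau\int\frac{d^2\omega}{(2\pi)^2}\,{\cal O}\,e^{-x\cdot{\sf M}x},\qquad
{\sf M}=\begin{pmatrix}s_1+s_3&s_3\\ s_3&s_2+s_3\end{pmatrix}.
\end{equation}
The same matrix gives ${\bf A}={\sf M}{\bf f}$, where ${\bf f}=(f_1,f_2)$. Put $\mu={\sf M}^{-1}$ and $\Delta=\det{\sf M}$.

Write $2P\cdot Q=p_3^2-p_1^2-p_2^2$ in (\ref{reduced}) and integrate by parts once more. This leaves the three boundary terms $\varphi_k\langle1\rangle|_{s_k=0}$, together with the bulk integrand
\begin{equation}
J'+\tr f_1\gamma+\tr f_2\tilde\gamma+\partial_3\varphi-32(\partial_1+\partial_2)\sigma_3 .
\label{bulk}
\end{equation}
To convert $J'$ into derivatives we use
\begin{equation}
x_\alpha^Mx_\beta^N\,e^{-x\cdot{\sf M}x}=\Big[\tfrac14(\mu\partial_x)_\alpha^M(\mu\partial_x)_\beta^N+\tfrac12\mu_{\alpha\beta}\delta^{MN}\Big]e^{-x\cdot{\sf M}x}.
\label{wick}
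\end{equation}
In Appendix A.5 we verify that the contraction terms in (\ref{wick}) cancel all the remaining terms of (\ref{bulk}). The derivatives obey (\ref{constraint}), so we may replace $J'$ by $J$ and apply (\ref{cov}) with $g={\sf M}$. The bulk integrand becomes
\begin{equation}
\tfrac14J(\mu\partial_x;{\sf M}{\bf f})=\tfrac14\Delta^2J(\partial_x;{\bf f})=-\tfrac14\Delta^2J(\nabla_a,\nabla_b;\F_{ac},\F_{bc}).
\end{equation}
The frequency integrals give $(4\pi)^{-1}\Delta^{-1/2}$. The proper times can now be integrated using eq.~(2.44) of \cite{OY}, which in our notation is
\begin{equation}
\int\! d^3s\;\Delta^{3/2}\,e^{-s_1r_{bc}^2-s_2r_{ca}^2-s_3r_{ab}^2}=\frac{\pi T_0^2}{4}\,\Y_{abc}.
\end{equation}
With the prefactor in (\ref{feyn}), we obtain the second term of (\ref{main}).

The three boundary terms are equal after summing over $a,b,c$. At $s_3=0$ we have $\varphi=s_1^3s_2^3\,\varphi(\F_{ac},\F_{bc})$, and each line gives
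\begin{equation}
\int_0^\infty\!\frac{ds\,s^3}{\sqrt{4\pi s}}\,e^{-sr^2}=\frac{15}{16\,r^7}=\frac{T_0h}{8}.
\end{equation}
Their sum is $-\frac{T_0}{128}h_{ac}h_{bc}\,\varphi$, which is the first term of (\ref{main}).

\section{Three-body interactions in supergravity}

We now compute the order $\kappa^4$ interaction of flat D-branes. It is the sum of the cubic bulk vertices and the quadratic terms of the Born-Infeld action, evaluated on the linearized fields. We will find that this sum is governed by the same function $\hat\N$. Two earlier observations suggest such a relation. Closed string scattering from a D-brane has the kinematic factor of an open string amplitude \cite{GM}, and the cubic Neveu-Schwarz vertex is the square of the Yang-Mills vertex in a suitable gauge \cite{DHP}.

\subsection{Neveu-Schwarz fields}

We use the variables of Hull and Zwiebach \cite{HZ,HHZ}:
\begin{equation}
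g+B=\frac{1+e/2}{1-e/2},\qquad e^{-2d}=\sqrt g\,e^{-2\phi}.
\end{equation}
In the gauge $\partial^Ne_{MN}+2\partial_Md=\partial^Me_{MN}+2\partial_Nd=0$, the action is $-\frac1{2\kappa^2}\int(L_2+L_3)$. From eq.~(2.1) of \cite{HHZ}, $L_2=\frac14e\cdot\Box e-2d\Box d$ and
\begin{align}
L_3={}&\tfrac14e_{MN}\big(\partial^Me_{KL}\partial^Ne^{KL}-\partial^Me_{KL}\partial^Le^{KN}-\partial^Ke^{ML}\partial^Ne_{KL}\big)\nonumber\\
&+\tfrac12d\big[(\partial^Me_{MN})^2+(\partial^Ne_{MN})^2+(\partial_Ke_{MN})^2
+2e^{MN}(\partial_M\partial^Ke_{KN}+\partial_N\partial^Ke_{MK})\big]\nonumber\\
&+4e_{MN}\,d\,\partial^M\partial^Nd+4d^2\Box d .
\end{align}

To each brane associate the orthogonal matrix $R$ which equals $1$ on the normal directions and $-(1-F)/(1+F)$ on the worldvolume. Multiplying $g+B+F$ by $1-e/2$, we can write the Born-Infeld density as
\begin{equation}
{\cal T}\,e^{-d}\det(1-\tfrac12Re)^{1/2}\det(1-\tfrac14e^Te)^{-1/4},\qquad {\cal T}=T_p\sqrt{\det(1+F)} .
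\label{BI}
\end{equation}
The linearized solution is
\begin{equation}
e=\sum_aR_a^T\psi_a,\qquad d=-\tfrac12\sum_a\psi_a,\qquad -\Box\psi_a=\kappa^2{\cal T}_a\delta_a ,
\end{equation}
where $\delta_a$ is supported on brane $a$. The momentum $k_a$ carried by $\psi_a$ is normal to the brane. Thus $R_ak_a=k_a$, and the gauge conditions hold.

Substitution gives $L_3=-\sum_{abc}\psi_a\psi_b\psi_c\,\ell_{abc}$, with
\begin{align}
4\ell_{abc}={}&\tr(R_b^TR_c)\,(k_bR_ak_c-k_b\cdot k_c)-k_bR_aR_c^TR_bk_c-k_bR_cR_b^TR_ak_c\nonumber\\
&-2k_b\cdot k_c-2k_c^2 .
\end{align}
We compare this with (\ref{numer}), evaluated at $p=p'=k$. Define
\begin{gather*}
n_c=k_aR_ck_b,\qquad m_c=k_c(R_a^TR_b+R_aR_b^T)k_c,\\
z_c=k_c(R_aR_c^TR_b+R_bR_c^TR_a)k_c .
\end{gather*}
Using $\sum k_a=0$ and $R_ak_a=k_a$, we find
\begin{align}
G+H&=\sum_{\rm cyc}\big[\tr(R_a^TR_b)\,(k_c^2-4n_c)+4m_c+8n_c-4z_c\big],\nonumber\\
-8\sum_{\rm perm}\ell_{abc}&=\sum_{\rm cyc}\big[\tr(R_a^TR_b)\,(4k_a\cdot k_b-4n_c)+4m_c+8n_c-4z_c+4k_c^2\big].
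\end{align}
The bulk vertex therefore contributes $-\frac1{96\kappa^2}\sum_{abc}\int\psi_a\psi_b\psi_c$ times
\begin{equation}
G+H+\sum_{\rm cyc}k_c^2\,\big[4+\tr U^TV-2\,\tr U-2\,\tr V\big],
\label{NSbulk}
\end{equation}
where now $U=R_c^TR_a$ and $V=R_c^TR_b$.

Next expand (\ref{BI}) to second order on brane $c$, and use ${\cal T}_c\delta_c=k_c^2\psi_c/\kappa^2$. In the same normalization the result is
\begin{equation}
-\sum_{\rm cyc}k_c^2\,\big[(\tr U-2)(\tr V-2)-2\,\tr UV+2\,\tr U^TV\big].
\label{NScontact}
\end{equation}
The sum of (\ref{NSbulk}) and (\ref{NScontact}) is exactly $G+H-\sum k_c^2E_c$.

\subsection{Ramond fields}

We treat forms of all degrees together \cite{dem}. The physical field strength is the sum of the field sourced electrically by the branes and its dual. In the coupling to $e$, the cross terms between these two contain the $\epsilon$ tensor, while the square of the dual repeats the square of the electric field. For our purposes we can therefore use
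\begin{equation}
S_{RR}=\frac1{4\kappa^2}\int\!\sqrt g\,|{\cal G}|^2+i\sum_aT_p\int_a{\cal C}\wedge e^{F},\qquad {\cal G}=e^{-B}\wedge d{\cal C}.
\end{equation}
The source term contains no Neveu-Schwarz fields, so the only vertex is in the bulk.

Identify forms with elements of the Clifford algebra. On an even form, left and right multiplication by $\Gamma^M$ act as $dx^M\!\wedge{}+\iota^M$ and $dx^M\!\wedge{}-\iota^M$. The term linear in $e$ is then
\begin{equation}
\frac1{8\kappa^2}\int e_{NM}\,\frac1{32}{\rm Sp}\big(\Gamma^M{\cal G}\,\Gamma^N{\cal G}^T\big).
\end{equation}
The linearized potential of brane $a$ is ${\cal C}=-2i\psi_a\Omega_a$. Here $\Omega_a$ is the worldvolume dual of $e^F$, normalized to unit length, and it represents $R_a$ on spinors \cite{CLNY}.

Let $\Theta$ be the reflection of the time direction. Then $\Theta R_a\in SO(10)$, and $\Omega_a=\Gamma_0S_a$, where $S_a$ represents $\Theta R_a$. The field strength is ${\cal G}_a=-2\psi_a\Gamma_0K_a$, with $K_a=S_a\,\Gamma\cdot k_a$. Since $\Gamma_0\Gamma^M\Gamma_0=-(\Theta\Gamma)^M$, the vertex equals
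\begin{equation}
-\frac1{32\kappa^2}\sum_{a,b,c}\int\psi_a\psi_b\psi_c\,Z_c ,
\end{equation}
where $Z_c$ is evaluated with the rotations $\Theta R$.

\subsection{Comparison}

The quantities $G$, $H$ and $E_k$ are unchanged under $R\to\Theta R$, $p'\to\Theta p'$. Adding the three contributions, we find
\begin{equation}
S_3=-\frac1{96\kappa^2}\sum_{a,b,c}\int\! d^{10}y\;\psi_a\psi_b\psi_c\;\hat\N(k;\Theta R).
\label{S3}
\end{equation}
This formula is exact in the velocities and fluxes.

For the brane described by block $a$ we have $\Theta R_a=1+2\F_a+O(\F^2)$. By (\ref{trace}), $\psi_a=\frac12\Tr_a\,h(y-X_a)$ at leading order. Since $\hat\N$ begins at sixth order, these approximations suffice. We use (\ref{N6}) with $A=\F_{ac}$ and $B=\F_{bc}$, and replace $kk$ by $-\nabla\nabla$:
\begin{equation}
S_3=\frac{T_0}{384}\sum_{a,b,c}\Tr_a\Tr_b\Tr_c\int\! d\tau\,\Big[J+\sum_{\rm cyc}\varphi_c\nabla_c^2\Big]\Y_{abc}.
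\end{equation}
Finally $\varphi_c\nabla_c^2\Y_{abc}=128\,C\,h_{ac}h_{bc}$, so $S_3$ is precisely (\ref{main}). Matrix Theory and supergravity agree for every background in our class.

\section{D0-branes as sources}

\subsection{Sources at rest}

Let the source consist of D0-branes at rest, and let the probe be any block with field strength $\F$. We keep the terms linear in the probe. Using the symmetry of $J$ we may take $b$ and $c$ to be the source labels. Then $B=0$ and $J$ vanishes. Since $C(A,0)=0$, the only surviving term is $T_0h^2C(\F,\F)$, where $h$ is summed over the source. From (\ref{C}),
\begin{equation}
C(\F,\F)=-\tfrac1{12}\Big[\tr\F^6-\tfrac38\,\tr\F^4\,\tr\F^2+\tfrac1{32}(\tr\F^2)^3\Big].
\end{equation}
This is the $h^2$ term of (\ref{ansatz}). For a D0-brane probe it gives $T_0h^2v^6/16$, as in \cite{BBPT}.

\subsection{Three gravitons}

Now let all blocks be moving D0-branes. For a pure velocity $w_A=-\frac12v^2A$ and $\sigma_2=\sigma_3=0$, so
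\begin{equation}
C=\tfrac1{16}\,v_{ac}^2\,v_{bc}^2\;v_{ac}\cdot v_{bc}.
\end{equation}
Note that this is not the symmetric polarization of $v^6/16$, which would contain $(v_{ac}\cdot v_{bc})^3$. The vectors $u$, $AQ$ and $BP$ all point along the time axis, and (\ref{J}) becomes a perfect square:
\begin{equation}
J=-8\big(v_{ca}^2\,v_{ba}\cdot\nabla_a+v_{ab}^2\,v_{cb}\cdot\nabla_b+v_{bc}^2\,v_{ac}\cdot\nabla_c\big)^2 .
\end{equation}
After expanding the square, using (\ref{constraint}), and continuing to real time, these expressions give eqs.~(2.53) and (2.55) of \cite{OY}, including the coefficients.

\section{D4-branes as sources}

Consider a source made of parallel blocks at fixed separations, and a probe labelled $p$. If $b$ and $c$ are source blocks, $B=\F_{bc}$ annihilates all three momenta. Only one term of (\ref{J}) survives:
\begin{equation}
J=-8\,W_B\,|\F_{pc}\nabla_b|^2 .
\end{equation}
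The one loop potential between $b$ and $c$ is proportional to $W_B$. Hence the $\Y$ term is absent when the constituents exert no force on each other.

If in addition $w_B=0$ and $B$ has rank at most four, then $C(A,B)=0$, and only terms with the vertex on the probe remain. In the language of forms, $\sigma_3$ is the inner product of $A^{\wedge3}/3!$ and $B^{\wedge3}/3!$. We arrive at
\begin{equation}
\Gamma_2=\frac{T_0}4\,\Tr^{\rm probe}\!\int\! d\tau\,\Big\{\big|\Tr^{\rm source}\,h\,w_\F\big|^2-\big|\Tr^{\rm source}\,h\,\tfrac1{3!}\F^{\wedge3}\big|^2\Big\},
\label{rule}
\end{equation}
where $\F$ is the field strength of the probe relative to the source. This is the two loop meaning of $\widehat\Tr$ in (\ref{ansatz}).

The $(4+0)$ source of \cite{KK} meets these conditions. It has two blocks with field strengths $\pm\alpha\omega$, where $\omega=dx^{12}+dx^{34}$ and $w_\omega=0$. We separate the blocks by a distance which is large compared to $\sqrt\alpha$ and small compared to the distance to the probe. Each then contributes $h/2$ to the D0-brane harmonic function, and the D4-brane function is $H_4=1+\alpha^2h$. The source trace in (\ref{rule}) is $h$ times an average over the sign. The two probes below were compared with supergravity at one loop in \cite{KK}. Their known actions give a check on (\ref{rule}) which is independent of section 4.

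\subsection{D0 probe}

In supergravity the Euclidean Lagrangian is
\begin{equation}
L=T_0h^{-1}\Big\{\sqrt{1+hv_\parallel^2+hH_4v_\perp^2}-1\Big\}
=\dots+T_0h^2\Big(\frac{v^6}{16}-\frac{\alpha^2v^2v_\perp^2}4\Big)+\dots
\label{D0}
\end{equation}
In Matrix Theory $\F=d\tau\wedge v\mp\alpha\omega$, and the averages are
\begin{equation}
\overline{w_\F}=d\tau\wedge\big(\alpha^2v_\perp-\tfrac12v^2v\big),\qquad
\tfrac1{3!}\overline{\F^{\wedge3}}=\alpha^2\,d\tau\wedge v_\perp\wedge dx^{1234}.
\end{equation}
Their squared lengths are $\frac14v^6-\alpha^2v^2v_\perp^2+\alpha^4v_\perp^2$ and $\alpha^4v_\perp^2$. The $\alpha^4$ terms cancel in (\ref{rule}), and the remainder agrees with (\ref{D0}).

\subsection{Rotated D4 probe}

Next take a D4-brane with self-dual flux $1/\beta$, rotated by an angle $\theta$ out of the source. Per unit probe trace, supergravity gives
\begin{equation}
L=T_0h^{-1}\Big\{\sqrt{\zeta(\zeta+\beta^2h\tan^2\theta)}-1\Big\}-T_0\beta^2(H_4^{-1}-1),\qquad \zeta=1+\frac{\beta^2h}{H_4}.
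\end{equation}
The two loop term is
\begin{equation}
T_0h^2\beta^6\big(\tfrac18\tan^4\theta+\tfrac1{16}\tan^6\theta\big).
\label{D4}
\end{equation}
In Matrix Theory $\F=(\beta\mp\alpha)\omega+\beta\tan\theta\,dx^{15}$. The six-form vanishes, and
\begin{equation}
w_\F=\tfrac12\beta^2\tan^2\theta\,\big[(\beta\mp\alpha)(dx^{34}-dx^{12})-\beta\tan\theta\,dx^{15}\big].
\end{equation}
Averaging over the sign and inserting the result in (\ref{rule}), we recover (\ref{D4}).

\section{Conclusions}

We have computed the leading parity-even two loop term of Matrix Theory for all separated abelian backgrounds, and found that it is the three-body interaction of supergravity. The agreement rests on two facts. The function $\hat\N$ is both the numerator of the Yang-Mills vacuum diagram and the complete three-brane vertex of supergravity. Its leading term has the $GL(2)$ covariance (\ref{cov}), which removes the dependence on the proper times and converts one calculation into the other.

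The ansatz (\ref{ansatz}) is thereby derived at two loops for D0-brane sources at rest. For D4-brane sources its trace must be read as in (\ref{rule}), and for general sources it must be replaced by (\ref{main}).

We have not treated the $\epsilon$ terms, recoil, or backgrounds whose field strengths fail to commute with the coordinates. Nor do our arguments say anything about three or more loops. It would be interesting to know whether the chiral version of (\ref{numer}) accounts for the $\epsilon$ terms in the same way, and whether the method extends to curved membranes.

\appendix
\section*{Appendix: Reduction of the Numerator}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection*{A.1 Ordering}

A common rotation of the left vertex sets $R_3=1$, so that $p_1'=(1+A)P$ and $p_2'=(1+B)Q$. Define
\begin{gather*}
k=-p_3,\qquad u_1=AP,\qquad u_2=-BQ,\qquad u=\tfrac12(u_1+u_2),\qquad t=u_1\cdot u_2,\\
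\chi=u_1-u_2,\qquad\eta=P+Q-k .
\end{gather*}
Then $[P^M,P^N]=-\Phi_1^{MN}$ with $\Phi_1=(1-A)^{-1}f_1(1+A)^{-1}$, and similarly for $Q$. Since the $f_i$ sum to zero at both vertices,
\begin{equation}
f_3=-(\Phi_1-A\Phi_1A)-(\Phi_2-B\Phi_2B),\qquad [A,\Phi_1]+[B,\Phi_2]=0 .
\label{f3}
\end{equation}

We express all results in terms of symmetrically ordered products. For a matrix $L$, the ordered product $kLk$ is the symmetric one plus $\frac12\tr Lf_3$, and likewise for $P$ and $Q$. Inside the brackets, $\eta-\chi$ vanishes on the right and $\eta+\chi$ on the left. For symmetric products this means
\begin{equation}
PL\chi=\tfrac12\tr L\Phi_1,\quad PL\eta=\tfrac12\tr LA\Phi_1,\quad kL\chi=-\tfrac12\tr Lf_3,\quad kL\eta=0,
\label{rules}
\end{equation}
together with the images under $1\leftrightarrow2$. This exchange acts as $A\leftrightarrow B$, $P\leftrightarrow Q$, $u_1\leftrightarrow-u_2$. In particular
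\begin{equation}
P\cdot Q=\tfrac12(k^2-p_1^2-p_2^2)+t,\qquad k\cdot P=\tfrac12(k^2+p_1^2-p_2^2).
\end{equation}
Our procedure is to replace $P$ by $k-Q+\eta$ when it meets $B$, to replace $Q$ by $k-P+\eta$ when it meets $A$, and then to apply (\ref{rules}).

Exchanging the two vertices reverses the signs of $A,B,\Phi_i,f_3$, so only even orders survive in the sum. We abbreviate
\begin{equation}
\hA=\frac{A}{1-A^2},\quad \cA=\frac{A^2}{1-A^2},\quad \rho_A=\tr U-2,\quad \nu_A=\det(1-A^2)^{-1/4},
\end{equation}
so that $U=1+2\cA+2\hA$.

\subsection*{A.2 Bosons and ghosts}

With $q_1=2k-p_1$, $q_2=2k-p_2$ and $q_3=p_1-p_2$, the nine terms of $G$ are
\begin{align}
G={}&\tr(U^TV)\,q_3'\cdot q_3+\big[\tr V\,q_1'\cdot Uq_1+\swap\big]\nonumber\\
&+2\big[Vq_3'\cdot Uq_1+\swap\big]_{\rm even}-2\big[U^Tq_1'\cdot Vq_2\big]_{\rm even}.
\end{align}
We use $q_3'=k-2p_2'$ and $Up_1'=p_1+4(1-A)^{-1}u_1$, along with the images of the latter under $1\leftrightarrow2$ and under exchange of the vertices. The even parts are
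\begin{align}
q_3'\cdot q_3={}&2p_1^2+2p_2^2-k^2-8t,\nonumber\\
q_1'\cdot Uq_1={}&2k^2-p_1^2+2p_2^2+8k\cA k+4\,\tr\hA f_3,\nonumber\\
Vq_3'\cdot Uq_1={}&-3k^2+4k\cdot P+k\cdot Q+2(P\cdot Q+t)\nonumber\\
&+k\big[2\cB-4\cA+8\cA\cB-8\hA\hB\big]k+8k\big[\hB-2\hA+4\cA\hB-4\hA\cB\big]u\nonumber\\
&+\tr f_3\big[4\cA\hB-4\cB\hA-6\hA-\hB\big]-4\,\tr B\Phi_2,\nonumber\\
U^Tq_1'\cdot Vq_2={}&2k^2+P\cdot Q+t+4k\big[\cA+\cB+4\cA\cB+4\hA\hB\big]k-8k(\hB-\hA)u\nonumber\\
&+4\,\tr f_3\big[\hA+\hB+2\cA\hB+2\cB\hA\big].
\end{align}
The ghosts give
\begin{equation}
H=2(P\cdot Q+t)-2k^2-4k(\cA+\cB)k-2\,\tr f_3(\hA+\hB).
\end{equation}

\subsection*{A.3 Fermions}

Viewed as a form, the spinor matrix for $U$ is $\nu_Ae^{\wedge A}$ \cite{CLNY}. Therefore $K_1=\nu_A\tilde P\wedge e^{\wedge A}$ and $K_2=\nu_B\tilde Q\wedge e^{\wedge B}$, with $\tilde P=P-Au_1$ and $\tilde Q=Q+Bu_2$. On an odd $n$-form, $\Gamma^M(\cdot)\Gamma_M=2n-10$, so the five-form drops out of $Z_3$. The nine-form first contributes at eighth order. Only the one-form and three-form enter $Z_1$. We find
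\begin{align}
Z_3={}&\nu_A\nu_B\big[(32\,\tr AB-128)\tilde P\cdot\tilde Q+64A\tilde Q\cdot B\tilde P\big]\nonumber\\
&+64\,Q\big[(AB)^3+\sigma_1(AB)^2+\sigma_2AB+\sigma_3\big]P+O(8),\nonumber\\
Z_1={}&\nu_B\big[(16\rho_A-32\,\tr\hA B)\,\tilde Q\cdot k-64\tilde Q\cA k+64\tilde Q\hA Bk\big],
\end{align}
where the second line comes from the seven-form. $Z_2$ is the image of $Z_1$. The products reduce to
\begin{align}
\tilde Q\cdot k={}&k\cdot Q+kBu_2,\qquad \tilde Q\cA k=k\cA k-k\hA u_1+k\cA Bu_2,\nonumber\\
\tilde Q\hA Bk={}&kB\hA k-kB(1+\cA)u_1+kB\hA Bu_2,\nonumber\\
\tilde P\cdot\tilde Q={}&P\cdot Q-2t+k(B-A)u+u_1ABu_2\nonumber\\
&+\tfrac14\big[\tr\Phi_1(A-A^3-B+ABA)+\swap\big],\nonumber\\
A\tilde Q\cdot B\tilde P={}&-kABk-t+k(B-A+ABA-BAB)u+2u_1ABu_2-u_1ABABu_2\nonumber\\
&+\tfrac14\big[\tr\Phi_1(A-A^3+B+BAB+ABA-3A^2B\nonumber\\
&\qquad\qquad-ABABA+A^2BA^2)+\swap\big].
\end{align}
In the first two lines one then uses $kLu_{1,2}=kLu\mp\frac14\tr Lf_3$.

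\subsection*{A.4 The sum}

The cancellations are organized by
\begin{equation}
\rho_A-8\nu_A=W_A+O(6),\qquad \hA-\nu_AA=w_A+O(5).
\end{equation}
For example, apart from the seven-form term, the coefficient of $k^2$ in $\N$ is
$$
E_3+16\,\tr(\hA-\nu_AA)(\hB-\nu_BB)-(\rho_A-8\nu_A)(\rho_B-8\nu_B).
$$
Collecting all terms, we obtain
\begin{equation}
\N=k^2E_3+p_1^2\lambda_1+p_2^2\lambda_2+J'+16k^2\tr w_Aw_B+64\sigma_3P\cdot Q+(\Phi,f_3\hbox{ terms})+O(8).
\end{equation}
Here
\begin{align}
\lambda_1={}&2\,\tr U^TV+2\,\tr U-\tr V-4+64\nu_A\nu_B-8\nu_B\rho_A+8\nu_A\rho_B\nonumber\\
&+16\,\tr\big(\nu_B\hA B-\nu_AA\hB-\nu_A\nu_BAB\big),
\end{align}
$\lambda_2$ is its image, and
\begin{align}
J'={}&8W_B\,kA^2k+8W_A\,kB^2k-64\,kw_Aw_Bk+k(I-\tilde I)u\nonumber\\
&+t\big[4\,\tr A^2\,\tr B^2-8W_A-8W_B+32\,\tr(w_AB+Aw_B-A^2B^2)\big]\nonumber\\
&+32(\tr AB)\,u_1ABu_2-64\,u_1ABABu_2+64\,Q\big[(AB)^3+\sigma_1(AB)^2+\sigma_2AB\big]P,
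\label{Jprime}\\
I={}&64\big[\{A^2,w_B\}-Aw_BA-\tfrac14w_B\,\tr A^2+\tfrac12A\,\tr Aw_B\big]+16W_AB .\nonumber
\end{align}
To see that $J'=J$ when $\chi=0$, put $k=P+Q$ and use $w_AP=(A^2-\frac14\tr A^2)u$ and its image.

We now integrate $k^2E_3+p_1^2\lambda_1+p_2^2\lambda_2$ by parts. The boundary term at $s_3=0$ cancels against the quartic vertex, and the other two leave $\epsilon_i=\lambda_i-E_i$. The derivatives follow from
$$
\partial_3U=-2f_3U,\qquad\partial_3V=-2f_3V,\qquad\partial_1A=(1-A^2)\Phi_1(1-A^2),\qquad\partial_1B=0 .
$$
They are
\begin{align}
\partial_3E_3={}&\tr f_3\big[(8-4\rho_B)\hA+(8-4\rho_A)\hB+32(\cB\hA+\cA\hB)\big],\nonumber\\
\partial_1\lambda_1={}&\tr\Phi_1\Big[16(1-2\nu_B+\cB)A-8(\hB+A\hB A)+16\nu_B(B+ABA)\nonumber\\
&\qquad+4\nu_A\big(8\nu_B+\rho_B-2\,\tr A(\nu_BB+\hB)\big)(A-A^3)\nonumber\\
&\qquad-16\nu_A(1-A^2)(\nu_BB+\hB)(1-A^2)\Big].
\end{align}
Add these and $\partial_2\lambda_2$ to the $\Phi$ and $f_3$ terms of A.2 and A.3, and eliminate $f_3$ by (\ref{f3}). Only the antisymmetric part of the coefficient of $\Phi_1$ matters. Its first and third orders cancel, and its fifth order is
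\begin{align}
\gamma={}&8B\,\tr Bw_A-16Bw_AB-4w_A\tr B^2+16[A,B^2]A^2\nonumber\\
&-48Aw_BA+16A^2w_B-16Aw_AB+16w_ABA-4W_AB .
\label{gamma}
\end{align}
Since $\Phi_i=f_i$ at leading order, this establishes (\ref{reduced}). Dropping the commutators gives (\ref{Nhat}).

\subsection*{A.5 The contractions}

At leading order $f_1=\mu_{11}A+\mu_{12}B$ and $f_2=\mu_{12}A+\mu_{22}B$, while
$$
\partial_1=f_1\cdot\partial_A,\qquad\partial_2=f_2\cdot\partial_B,\qquad\partial_3=(f_1+f_2)\cdot(\partial_A+\partial_B).
$$
With $k=P+Q$, the contraction (\ref{wick}) of $J'$ is $\mu_{11}\Sigma+\mu_{22}\tilde\Sigma+\mu_{12}(\Sigma+\tilde\Sigma+\Sigma_0)$, where
\begin{align}
\Sigma={}&8W_A\tr B^2+4W_A\tr AB-16\,\tr w_Aw_B+8\,\tr A^2\,\tr Aw_B\nonumber\\
&-32\,\tr B^2Aw_A+16\,\tr ABw_AB-8\,\tr AB\,\tr Bw_A,\nonumber\\
\Sigma_0={}&\tr AB\,\big[2\,\tr A^2\,\tr B^2-4W_A-4W_B+16\,\tr(w_AB+Aw_B)\big]\nonumber\\
&-32\,\tr A^2BAB^2-192\sigma_3 .
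\end{align}
From $\sigma_3=-\frac16\tr(AB)^3+\frac18\tr AB\,\tr(AB)^2-\frac1{48}(\tr AB)^3$ we obtain
\begin{align}
32A\cdot\partial_B\sigma_3&=8\,\tr AB\,\tr Bw_A-16\,\tr ABw_AB,\nonumber\\
\Xi\equiv A\cdot\partial_B\varphi&=32\,\tr B^2Aw_A-4W_A\tr B^2 .
\end{align}
Using (\ref{gamma}), the coefficients of $\mu_{11}$ and $\mu_{12}$ in the first three terms of (\ref{bulk}) are
\begin{align}
\Sigma+\tr A\gamma&=-48\,\tr w_Aw_B-\Xi,\nonumber\\
\Sigma+\tilde\Sigma+\Sigma_0+\tr B\gamma+\tr A\tilde\gamma&=-6\varphi-\big[\Xi-32A\cdot\partial_B\sigma_3+(A\leftrightarrow B)\big].
\end{align}
Both $\varphi$ and $\sigma_3$ are cubic in $A$ and in $B$. The derivative terms of (\ref{bulk}) therefore give $3\varphi-96\sigma_3+\Xi$ for $\mu_{11}$, and $6\varphi+[\Xi-32A\cdot\partial_B\sigma_3+(A\leftrightarrow B)]$ for $\mu_{12}$. These cancel the two lines above, and the coefficient of $\mu_{22}$ vanishes by symmetry.

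\begin{thebibliography}{99}
\bibitem{BFSS} T. Banks, W. Fischler, S. Shenker and L. Susskind, hep-th/9610043.
\bibitem{KT} D. Kabat and W. Taylor, hep-th/9712185.
\bibitem{BB} K. Becker and M. Becker, hep-th/9705091.
\bibitem{BBPT} K. Becker, M. Becker, J. Polchinski and A. Tseytlin, hep-th/9706072.
\bibitem{OY} Y. Okawa and T. Yoneya, hep-th/9806108.
\bibitem{BPT} I. Buchbinder, A. Petrov and A. Tseytlin, hep-th/0110173.
\bibitem{Dhar} A. Dhar, hep-th/9902043.
\bibitem{Taylor} W. Taylor, hep-th/0101126.
\bibitem{KK} E. Keski-Vakkuri and P. Kraus, hep-th/9709122.
\bibitem{CT} I. Chepelev and A. Tseytlin, hep-th/9709087.
\bibitem{GM} M. Garousi and R. Myers, hep-th/9603194.
\bibitem{DHP} F. D\'iaz-Jaramillo, O. Hohm and J. Plefka, arXiv:2109.01153.
\bibitem{HZ} C. Hull and B. Zwiebach, arXiv:0904.4664.
\bibitem{HHZ} O. Hohm, C. Hull and B. Zwiebach, arXiv:1003.5027.
\bibitem{dem} E. Bergshoeff, R. Kallosh, T. Ort\'in, D. Roest and A. Van Proeyen, hep-th/0103233.
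\bibitem{CLNY} C. Callan, C. Lovelace, C. Nappi and S. Yost, Nucl. Phys. B308 (1988) 221.
\end{thebibliography}

\end{document}
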